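\documentclass[a4paper,12pt,oneside,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^{d-1}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\1}{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Cp}{Cap}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\allowdisplaybreaks

\title[L\'evy processes conditioned to hit a body]{L\'evy processes conditioned to hit a body continuously, and the Minkowski problem for stable capacities}
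\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Stable processes have been conditioned to hit intervals, spheres and hyperplanes continuously by means of explicit fluctuation identities. We carry out the conditioning for every transient L\'evy process in $\R^d$, $d\ge2$, with transition densities and every regular compact set with an interior cone property. The harmonic function involved is the density of the mean surface measure of the L\'evy sausage. The same representation gives a Hadamard formula for capacity, with which we solve the existence part of the Minkowski problem for every strictly stable process that jumps into every half-space. This includes the Riesz capacities of all orders $\alpha\in(0,2)$. For these we also find the law of the point of absorption on an arbitrary convex body, and we obtain uniqueness in the Minkowski problem when $\alpha\le1$.
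\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\xi$ be a transient L\'evy process in $\R^d$, $d\ge2$, let $R$ be the closure of its range and let $K$ be compact. On the event
\[
A_\eps:=\{0<\dist(R,K)\le\eps\}
\]
the process comes within distance $\eps$ of $K$ and yet misses it. We ask whether conditioning on $A_\eps$ produces, as $\eps\searrow0$, a Markov process that is absorbed continuously at $\partial K$. We then ask where it is absorbed, and which laws of absorption can occur.

\smallskip
The first question goes back to Chaumont \cite{Ch}, who treated a real L\'evy process and a half-line. D\"oring and Wei{\ss}mann \cite{DW} answered it for a real stable process and an interval; in the transient case $A_\eps$ is their condition on the point of closest reach. Kyprianou, Palau and Saizmaa \cite{KPS}, and the same authors with Kwa\'snicki \cite{KKPS}, treated isotropic stable processes and subsets of a sphere or a hyperplane. The articles \cite{DW,KPS,KKPS} rest on explicit formulas, which are not available for general processes or shapes.

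\smallskip
The second question leads to convex geometry. For a process coming from infinity, the weight of $A_\eps$ is the increase in capacity when $K$ is thickened by $\eps$. The first variation of capacity at a convex body is a measure on the sphere of normal directions, and the \emph{Minkowski problem} asks which measures arise. Jerison \cite{J1,J2} solved it for Newtonian capacity, and uniqueness is due to Caffarelli, Jerison and Lieb \cite{CJL}. For $p$-capacity and its relatives see \cite{CNSXYZ,AGHLV}. All of these capacities come from differential operators. For Riesz capacity, which belongs to the isotropic $\alpha$-stable process, Zhang \cite{Z} computed the first variation at smooth convex bodies; see \cite{RS,DFW} for related identities on smooth domains. The Brunn--Minkowski inequality for Riesz capacity was proved by Novaga and Ruffini \cite{NR} for $\alpha=1$ and by Clark and Laugesen \cite{CL} for $\alpha<1$. We know of no earlier solution of the Minkowski problem for Riesz capacities. The variational method requires the first variation at a convex body about which no smoothness is known.

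\smallskip
We answer both questions starting from one observation. The path $x+\xi$ hits $K$ exactly when $x$ lies in the \emph{sausage} $K-R$. So if the increments are frozen and the starting point varies, then $A_\eps$ becomes a shell of width $\eps$ around the sausage. However rough $R$ is, the sausage inherits the interior cones of $K$. The volume of the shell, divided by $\eps$, therefore obeys a deterministic local bound and converges to a surface measure. No Harnack inequality or boundary estimate enters, which is why singular and non-symmetric L\'evy measures can be allowed.

The link between sausages and capacity is due to Spitzer \cite{Sp}. For Brownian motion and a ball, the mean surface area of the sausage was obtained as the derivative of its mean volume by Rataj, Schmidt and Spodarev \cite{RSS}. Our variational argument is that of Minkowski and Aleksandrov, as adapted to capacity in \cite{J2}. It needs two probabilistic inputs: edges of $K$ contribute no surface to the sausage (Lemma \ref{lem:flat}), and thickening a flat set raises its capacity faster than linearly (Lemma \ref{lem:thick}).

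\smallskip
We now fix notation. Background can be found in Bertoin \cite{Be}, Chung and Walsh \cite{CW} and Schneider \cite{Sch}.

\smallskip
\textbf{Bodies:} We write $B$ for the closed unit ball, $F_\eps=F+\eps B$, and $\cH^k$ for Hausdorff measure. A compact set $F$ is \emph{$r$-starlike} if it is star-shaped with respect to every point of some closed ball of radius $r>0$. A \emph{body} is a finite union of starlike sets. Examples are convex bodies (compact convex sets with interior points), closures of bounded Lipschitz open sets, and the parallel sets $F_r$ of arbitrary compact sets. The support function of a compact convex set $L$ is $h_L(e)=\max_{x\in L}x\cdot e$.

For a closed set $E$, let $\partial^*E$ be the set of $z\in E$ that admit a unit vector $n=n(z)$ such that, for each $\eta>0$,
\[
\{x:(x-z)\cdot n<-\eta|x-z|\}\subseteq E\subseteq\{x:(x-z)\cdot n\le\eta|x-z|\}
\]
in some neighbourhood of $z$. We shall use the norm
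\[
\|g\|_*:=\int_{\R^d}\sup_{|y-x|\le1}|g(y)|\,\dd x,
\]
which does not increase under convolution with a probability measure.

\smallskip
\textbf{L\'evy processes and capacity:} The law of $\xi$ started at $x$ is $\P^x$, and $\P=\P^0$. For $f\ge0$ we put $\P^f=\int f(x)\P^x\,\dd x$. The L\'evy measure is $\Pi$, the semigroup is $(P_t)$ and the usual filtration is $(\cF_t)$. Transience means that $|\xi_t|\to\infty$ almost surely. For compact $F$ let $T_F=\inf\{t\ge0:\xi_t\in F\}$. Quasi-left-continuity gives $T_{F_\eps}\nearrow T_F$ almost surely, and
\[
u_F(x):=\P^x(T_F<\infty)=\P(x\in F-R).
\]
In particular $A_\eps=\{T_{K_\eps}<\infty=T_K\}$ almost surely. Let $U=\int_0^\infty\P(\xi_t\in\cdot)\,\dd t$, and mark objects belonging to $-\xi$ with a hat. There is a unique finite measure $\mu_F$ on $F$ with $u_F(x)\,\dd x=\mu_F*\hat U$, see \cite[Section II.2]{Be}. The \emph{capacity} of $F$ is $\Cp(F)=\mu_F(F)$. It is translation invariant.

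\smallskip
\textbf{Stable processes:} By a stable process we mean a strictly $\alpha$-stable L\'evy process with $\alpha\in(0,2)$. It is \emph{two-sided} if
\[
\Pi(\{x:x\cdot e>0\})>0\qquad\text{for all }e\in\Sph.
\]
This is the analogue of the standing assumption of \cite{DW}. The spectral measure is otherwise arbitrary; it may for instance consist of $d+1$ atoms. The characteristic exponent of a two-sided stable process has real part at least $c|\theta|^\alpha$. Hence there are densities $p_t\le Ct^{-d/\alpha}$, the process is transient, and $\Cp(rF)=r^{d-\alpha}\Cp(F)$. The \emph{isotropic} process has exponent $|\theta|^\alpha$, and its capacity is the Riesz capacity.

\smallskip
\textbf{Killed processes and $h$-transforms:} Put $D=\R^d\setminus K$ and $P^K_tg(x)=\E^x[g(\xi_t);\,t<T_K]$. A function $v:D\to[0,\infty]$ is \emph{excessive} if $P^K_tv\nearrow v$ as $t\searrow0$. As in \cite{DW}, we call it \emph{harmonic at $x$} if moreover $\E^x[v(\xi_\tau);\,\tau<T_K]=v(x)$ whenever $\tau$ is the exit time from a compact subset of $D$. If $0<v(x)<\infty$, the $h$-transform $\P^x_v$ is the law of a Markov process with lifetime $\zeta$ such that
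\begin{equation}\label{eq:h}
\P_v^x(\Lambda,\tau<\zeta)=\frac1{v(x)}\E^x\big[\1_\Lambda v(\xi_\tau);\,\tau<T_K\big]
\end{equation}
for all stopping times $\tau$ and $\Lambda\in\cF_\tau$, see \cite[Chapter 11]{CW}.

\section{Main results}

We first construct the harmonic function and the conditioned process. We then describe the point of absorption and solve the associated inverse problem.

\subsection{Harmonic functions}
Our basic assumption is:
\begin{enumerate}
\item[(A)] $\xi$ is transient and has transition densities $p_t$, the set $K$ is a body, and every point of $K$ is regular for $K$.
\end{enumerate}
For statements about each single starting point we add:
\begin{enumerate}
\item[(B)] $p_t\le Ct^{-\kappa}$ for $t\le1$ and some $C,\kappa>0$, and $\Pi$ has a density $\pi$ with $\|\pi\1_{\{|x|>\eta\}}\|_*<\infty$ for all $\eta>0$.
\end{enumerate}

\begin{remark}
(A) holds for every two-sided stable process and every body. Indeed, every vector is a positive combination of vectors in $\supp\Pi$, so $\xi_1$ charges every open cone. Regularity then follows from scaling and Blumenthal's zero-one law. If in addition $\Pi(\dd x)\le C|x|^{-d-\alpha}\dd x$, then (B) holds.
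\end{remark}

Put
\[
v_\eps(x):=\frac1\eps\,\P^x(A_\eps)=\frac{u_{K_\eps}(x)-u_K(x)}\eps .
\]

\begin{theorem}\label{thm:harm}
Assume \emph{(A)}. As $\eps\searrow0$, the functions $v_\eps$ converge in $L^1_{\mathrm{loc}}(\R^d)$ to a non-zero limit. The limit has a version $v$ that vanishes on $K$, is excessive, and is harmonic wherever it is finite. It is given by
\begin{equation}\label{eq:v}
\int g(x)v(x)\,\dd x=\E\Big[\int_{\partial^*(K-R)}g\,\dd\cH^{d-1}\Big],\qquad g\in C_c(\R^d).
\end{equation}
If \emph{(B)} holds too, then $v_\eps(x)\to v(x)<\infty$ for every $x\in D$.
\end{theorem}

\subsection{The conditioned process}
The $h$-transform with $v$ reaches $K$ continuously and in finite time.

\begin{proposition}\label{prop:abs}
Assume \emph{(A)}. If $0<v(x)<\infty$, then
\[
\P^x_v\big(\zeta<\infty,\ \xi_{\zeta-}\text{ exists and lies in }\partial K\big)=1.
\]
\end{proposition}

It is also the limit of the conditioned laws.

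\begin{theorem}\label{thm:cond}
Assume \emph{(A)} and let $t>0$. If $0\le f\in C_c(D)$ and $\int fv\,\dd x>0$, then
\[
\lim_{\eps\searrow0}\P^f(\Lambda,t<T_{K_\eps}\mid A_\eps)
=\frac{\int f(x)v(x)\,\P_v^x(\Lambda,t<\zeta)\,\dd x}{\int f(x)v(x)\,\dd x}.
\]
If \emph{(B)} holds too, then for every $x$ with $v(x)>0$,
\[
\lim_{\eps\searrow0}\P^x(\Lambda,t<T_{K_\eps}\mid A_\eps)=\P_v^x(\Lambda,t<\zeta).
\]
Both limits are uniform in $\Lambda\in\cF_t$.
\end{theorem}

\subsection{The first variation of capacity and the point of absorption}
The following Hadamard formula needs neither (A) nor (B).

\begin{proposition}\label{prop:had}
Let $\xi$ be any transient L\'evy process and $K$ any body. There is a unique finite measure $S_K$ on $\Sph$ such that, for all compact convex $L$,
\begin{equation}\label{eq:had}
\lim_{\eps\searrow0}\frac{\Cp(K+\eps L)-\Cp(K)}\eps=\int h_L\,\dd S_K.
\end{equation}
The measure $S_K$ is centred, that is, $\int e\,S_K(\dd e)=0$.
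\end{proposition}

In the isotropic case $v$ and $S_K$ can be expressed through the escape probability $w:=1-u_K$ and the Green function $G_D$ of $D$.

\begin{theorem}\label{thm:iso}
Let $\xi$ be isotropic $\alpha$-stable, $\alpha\in(0,2)$, and let $K$ be any convex body.
\begin{enumerate}[(i)]
\item The limit $b(z)=\lim_{\delta\searrow0}\delta^{-\alpha/2}w(z+\delta n(z))$ exists in $(0,\infty)$ for $\cH^{d-1}$-almost all $z\in\partial K$. The measure
\[
\omega_K(\dd z):=\Gamma(1+\alpha/2)^2\,b(z)^2\,\cH^{d-1}(\dd z)\quad\text{on }\partial K
\]
is finite, and $S_K$ is its image under the Gauss map $n$.
\item With $k(x,z)=\lim_{D\ni y\to z}G_D(x,y)/w(y)$ we have, for all $x\in D$,
\[
v(x)=\int k(x,z)\,\omega_K(\dd z),\qquad
\P^x_v(\xi_{\zeta-}\in\dd z)=\frac{k(x,z)}{v(x)}\,\omega_K(\dd z).
\]
As $|x|\to\infty$, this law converges in total variation to $\omega_K/\omega_K(\partial K)$.
\end{enumerate}
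\end{theorem}

For a ball $b$ is constant, and $v$ is a multiple of the function found in \cite{KPS}.

\subsection{The Minkowski problem}
Our main result describes all first variations of a stable capacity.

\begin{theorem}\label{thm:mink}
Let $\xi$ be a two-sided $\alpha$-stable process in $\R^d$, $d\ge2$, $\alpha\in(0,2)$. For a non-zero finite measure $\nu$ on $\Sph$ the following are equivalent:
\begin{enumerate}[(a)]
\item $S_K=c\,\nu$ for some convex body $K$ and some $c>0$;
\item $\nu$ is centred and is not carried by a hyperplane through the origin.
\end{enumerate}
Unless $(d,\alpha)=(2,1)$, one can take $c=1$. If $\xi$ is isotropic and $\alpha\le1$, then the body in \emph{(a)} is unique up to translation and dilation.
\end{theorem}

The exception is unavoidable, since $S_{rK}=r^{d-\alpha-1}S_K$. Together with Theorem \ref{thm:iso} we obtain the following probabilistic form.

\begin{corollary}
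Let $\xi$ be isotropic $\alpha$-stable. A probability measure on $\Sph$ is the limit law, as $|x|\to\infty$, of the normal $n(\xi_{\zeta-})$ under $\P^x_v$ for some convex body if and only if it satisfies \emph{(b)}. For $\alpha\le1$ this law determines the body up to translation and dilation.
\end{corollary}

\begin{remark}
Uniqueness is deduced from the equality cases of the Brunn--Minkowski inequalities in \cite{CL,AGHLV}. We make no uniqueness claim for $\alpha>1$ or for anisotropic processes. The existence proof uses no such inequality.
\end{remark}

\section{Proofs}

Throughout, $\eps\in(0,1]$, and $c,C$ denote positive constants that may change from line to line.

\subsection{Shells around a sausage}
Let $F$ be $r$-starlike with respect to $rB$. If $x\in F$ and $|y|\le\eps$, then $(x+y)/(1+\eps/r)$ is a convex combination of $x$ and $ry/\eps$. Hence
\begin{equation}\label{eq:star}
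F_\eps\subseteq(1+\eps/r)F.
\end{equation}
It follows that the gauge of $F$ is Lipschitz, so $\partial F$ is a Lipschitz radial graph.

Let $\Sigma$ be the union of the boundaries of finitely many starlike sets, and let $\sigma$ be the restriction of $\cH^{d-1}$ to $\Sigma$. Then $\sigma(z+\eps B)\ge c\eps^{d-1}$ for $z\in\Sigma$. By Rademacher's theorem and \cite[Chapter 10]{Ma}, for $\sigma$-almost every $z$ there is a unit vector $n$ with two properties. Each of the boundaries through $z$ is differentiable at $z$ with tangent plane $n^\perp$, and $\eps^{1-d}\sigma(z+\eps\,\cdot)$ converges vaguely to $\cH^{d-1}$ on $n^\perp$.

\begin{lemma}\label{lem:blow}
Let $\lambda_\eps$ be finite measures carried by $\Sigma_\eps$, put $\lambda^z_\eps=\eps^{1-d}\lambda_\eps(z+\eps\,\cdot)$, and let $0\le g\in C_c(\R^d)$. Suppose that for $\sigma$-almost all $z\in\supp g$ the measures $\lambda_\eps^z$ converge vaguely to $q_z(y\cdot n)\,\dd y$, where $q_z$ vanishes outside $[-1,1]$ and has integral $\theta(z)$. Then
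\[
\liminf_{\eps\searrow0}\int g\,\dd\lambda_\eps\ge\int g\theta\,\dd\sigma.
\]
If $\sup_\eps\lambda_\eps^z(2B)$ is bounded by a $\sigma$-integrable function of $z$, then $\int g\,\dd\lambda_\eps\to\int g\theta\,\dd\sigma$.
\end{lemma}

\begin{proof}
Let $\chi(y)=(2-|y|)_+$ and $W_\eps(x)=\eps^{1-d}\int\chi((x-z)/\eps)\,\sigma(\dd z)$. Then $W_\eps\ge c$ on $\Sigma_\eps$, and by Fubini's theorem
\[
\int g\,\dd\lambda_\eps=\int\sigma(\dd z)\int\frac{g(z+\eps y)\chi(y)}{W_\eps(z+\eps y)}\,\lambda_\eps^z(\dd y).
\]
For almost every $z$ we have $W_\eps(z+\eps y)\to W(y\cdot n)$ locally uniformly, where $W(t)$ is the integral of $\chi$ over a hyperplane at distance $|t|$ from the origin. Integrating over the hyperplanes $\{y\cdot n=t\}$ shows that the inner integral tends to $g(z)\theta(z)$. It is at most $C\lambda_\eps^z(2B)$. Now apply Fatou's lemma or dominated convergence.
\end{proof}

Call $a$ a \emph{flat point} of a set $A\ni a$ if, for some unit vector $e$,
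\[
(a'-a)\cdot e\le o(|a'-a|)\qquad\text{as }a'\to a\text{ in }A.
\]
For a convex body $K$ and a continuous $\varphi:\Sph\to[0,1]$ put
\[
K[\eps\varphi]:=\{x:x\cdot e\le h_K(e)+\eps\varphi(e)\text{ for all }e\in\Sph\},
\]
so that $K\subseteq K[\eps\varphi]\subseteq K_\eps$. Limits like the one in (ii) below are known as outer Minkowski contents, see \cite{ACV,CLL}. We include the proof because we also need (i) and (iii).

\begin{lemma}\label{lem:shell}
Let $K$ be a body, $A\subseteq\R^d$ closed, and $E=K+A$.
\begin{enumerate}[(i)]
\item There is $C_K$, depending only on $K$, with $\int_{E_\eps\setminus E}|g|\,\dd x\le C_K\,\eps\|g\|_*$ for all measurable $g$.
\item If $L$ is compact and convex, $0\in L\subseteq B$, and $g\in C_c(\R^d)$, then
\[
\frac1\eps\int_{(E+\eps L)\setminus E}g\,\dd x\longrightarrow\int_{\partial^*E}g\,h_L(n)\,\dd\cH^{d-1}.
\]
\item If $K$ is convex and the flat points of $A$ form an $\cH^1$-null set, then for $g\in C_c(\R^d)$ and continuous $\varphi:\Sph\to[0,1]$,
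\[
\frac1\eps\int_{(K[\eps\varphi]+A)\setminus E}g\,\dd x\longrightarrow\int_{\partial^*E}g\,\varphi(n)\,\dd\cH^{d-1}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $F$ is $r$-starlike and $A'$ is compact with diameter at most $r/2$, then $F+A'$ is $(r/2)$-starlike. Only the part of $A$ in $x+2B-K$ affects $E\cap(x+2B)$. Cut this part into pieces of small diameter. Then $E$ agrees on $x+2B$ with a finite union of starlike sets. Their number and diameters are bounded above, and their radii below, in terms of $K$ alone. By \eqref{eq:star} the volume of $(E_\eps\setminus E)\cap(x+B)$ is at most $C\eps$. Multiply by $\sup_{x+B}|g|$ and integrate over $x$.

\smallskip
(ii) We may take $g\ge0$. Only a compact part of $A$ matters near $\supp g$, so we may treat $E$ as a finite union of starlike sets $F_j$. Let $\Sigma=\bigcup\partial F_j$. For $\sigma$-almost every $z$ there are two possibilities. Either all $F_j$ containing $z$ have $z$ on their boundary with the same outer normal, and then $z\in\partial^*E$. Or $z$ is interior to some $F_j$ or two of the normals are opposite, and then $E$ has Lebesgue density one at $z$.

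Let $\lambda_\eps$ be $\eps^{-1}$ times Lebesgue measure on $(E+\eps L)\setminus E$. The density of $\lambda_\eps^z$ is the indicator of $\{y:z+\eps y\in(E+\eps L)\setminus E\}$. In the first case it tends almost everywhere to the indicator of $\{0<y\cdot n<h_L(n)\}$. In the second case it tends to zero in $L^1_{\mathrm{loc}}$. Lemma \ref{lem:blow} gives the claim.

\smallskip
(iii) Let $z\in\partial^*E$ have normal $n$, and write $z=p+a$ with $p\in K$ and $a\in A$. Since $K+a\subseteq E$, the vector $n$ is an outer normal of $K$ at $p$. Since $p+A\subseteq E$, the point $a$ is flat.

The points of $\partial K$ with more than one unit normal are covered by countably many Lipschitz images of $\R^{d-2}$. Indeed, they lie in the images of the rational affine $(d-2)$-planes under the nearest point projection onto $K$; compare \cite[Section 2.2]{Sch}. The sum of such an image and an $\cH^1$-null set is $\cH^{d-1}$-null. So for almost every $z\in\partial^*E$, and in every representation $z=p+a$, the vector $n$ is the only unit normal of $K$ at $p$. Fix such a $z$.

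Suppose $y\cdot n<\varphi(n)$. For $e$ in a neighbourhood of $n$ we have $y\cdot e<\varphi(e)$. Outside that neighbourhood $h_K(e)-p\cdot e$ has a positive lower bound. Thus $p+\eps y\in K[\eps\varphi]$, and so $z+\eps y\in K[\eps\varphi]+A$, for small $\eps$.

Conversely, suppose $z+\eps y=p_\eps+a_\eps$ with $p_\eps\in K[\eps\varphi]$ and $a_\eps\in A$, along a sequence $\eps\to0$. We may assume $p_\eps\to p$ and $a_\eps\to a$, so that $z=p+a$. If $p_\eps\notin K$, let $e_\eps$ be the direction from its nearest point in $K$ to $p_\eps$. Then $e_\eps\to n$, and $\dist(p_\eps,K)=p_\eps\cdot e_\eps-h_K(e_\eps)\le\eps\varphi(e_\eps)$. Hence $\dist(z+\eps y,E)\le\eps\varphi(n)+o(\eps)$, which forces $y\cdot n\le\varphi(n)$.

The rescaled shell at $z$ therefore converges to $\{0<y\cdot n<\varphi(n)\}$, and we conclude as in (ii).
\end{proof}

Part (i) will be used in the following form. Let $A$ be a random closed set and $\Gamma$ an event. If $Z$ has density $g$ and is independent of $(A,\Gamma)$, then
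\begin{equation}\label{eq:key}
\P\big(\Gamma,\ 0<\dist(Z+A,K)\le\eps\big)\le C_K\,\eps\,\|g\|_*\,\P(\Gamma).
\end{equation}
Usually $Z$ is the starting point, while $A$ and $\Gamma$ are determined by the increments. In particular $\int|g|v_\eps\,\dd x\le C_K\|g\|_*$.

\subsection{Harmonic functions}
In this subsection and the next two we assume (A). By regularity $u_K$ is excessive for $(P_t)$. Since $(P_t)$ is strong Feller, $u_K$ is lower semicontinuous. It equals one on $K$, so
\[
m(\eta):=\sup_{K_\eta}(1-u_K)\longrightarrow0\qquad\text{as }\eta\searrow0.
\]
For $\eta>0$ put $\tau^\eta_0=0$ and $\tau^\eta_{j+1}=\inf\{t>\tau^\eta_j:|\xi_t-\xi_{\tau^\eta_j}|>\eta\}$. For every L\'evy process $\tau_j^\eta\to\infty$ and $\P(\tau_1^\eta\le s)\le c_\eta s$. By the strong Markov property,
\begin{equation}\label{eq:tau}
\P(\tau_j^\eta\le s)\le(c_\eta s)^j.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:harm}, except harmonicity]
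\emph{Step 1: vague convergence.} We have
\[
\int gv_\eps\,\dd x=\E\Big[\frac1\eps\int_{(K-R)_\eps\setminus(K-R)}g\,\dd x\Big].
\]
For $g\in C_c(\R^d)$ this converges to the right side of \eqref{eq:v}, by Lemma \ref{lem:shell}(i),(ii) and bounded convergence.

\smallskip
\emph{Step 2: convergence in $L^1_{\mathrm{loc}}$.} The Markov property gives
\begin{equation}\label{eq:early}
0\le v_\eps(x)-P_s^Kv_\eps(x)\le\eps^{-1}\P^x(T_{K_\eps}\le s,\ T_K=\infty).
\end{equation}
On $\{T_{K_\eps}\le s<\tau_1^\eta\}$ we have $\dist(\xi_s,K)\le\eps+2\eta$. Let $0\le f\in C_c(\R^d)$. Apply the Markov property at $s$, and \eqref{eq:key} to the closed range up to time $s$. For $\eps\le\eta$ this yields
\begin{equation}\label{eq:small}
\int f\,(v_\eps-P_s^Kv_\eps)\,\dd x\le C_K\|f\|_*\big(m(3\eta)+c_\eta s\big).
\end{equation}
Both $v_\eps$ and $P_sv_\eps$ dominate $P_s^Kv_\eps$, so
\[
\int f\,|v_\eps-P_sv_\eps|\,\dd x\le2\int f\,(v_\eps-P_s^Kv_\eps)\,\dd x+\int(\hat P_sf-f)\,v_\eps\,\dd x.
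\]
Since $\|\hat P_sf-f\|_*\to0$ as $s\searrow0$, we get
\[
\lim_{s\searrow0}\limsup_{\eps\searrow0}\int f\,|v_\eps-P_sv_\eps|\,\dd x=0.
\]
Fix $s$ and note that $P_sv_\eps=\hat p_s*v_\eps$. For $q\in C_c(\R^d)$ the functions $q*v_\eps$ converge boundedly and pointwise by Step 1, while
\[
\int f\,|(\hat p_s-q)*v_\eps|\,\dd x\le C_K\|f\|_*\|\hat p_s-q\|_{L^1}.
\]
So $(P_sv_\eps)$ is Cauchy in $L^1(f\,\dd x)$ as $\eps\searrow0$, and hence so is $(v_\eps)$. Call the limit $v_0$. It satisfies \eqref{eq:v}. Using \eqref{eq:key} for the tails, we obtain
\begin{equation}\label{eq:L1}
\int|g|\,|v_\eps-v_0|\,\dd x\longrightarrow0\qquad\text{whenever }\|g\|_*<\infty.
\end{equation}

\emph{Step 3: the excessive version.} By \eqref{eq:early} and \eqref{eq:L1}, $P_s^Kv_0\le v_0$ almost everywhere. As transition densities exist, $P^K_{t+s}v_0\le P_t^Kv_0$ everywhere. Let $v$ be the increasing limit of $P^K_tv_0$ as $t\searrow0$. Inequality \eqref{eq:small} passes to $v_0$ and shows that $v=v_0$ almost everywhere. Thus $P_t^Kv=P_t^Kv_0\nearrow v$.

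For a unit vector $e$ we have $|u_K(x+\eps e)-u_K(x)|\le\eps v_\eps(x)+\eps v_\eps(x+\eps e)$. If $v$ vanished almost everywhere, $u_K$ would have zero distributional gradient and so equal one almost everywhere. Then $\xi$ would visit $K$ at arbitrarily large times, contrary to transience.

\smallskip
\emph{Step 4: pointwise convergence under \emph{(B)}.} Fix $x\in D$, let $\delta=\dist(x,K)$ and take $\eps<\delta/2$. Choose an integer $N>\kappa$ and $\eta<\delta/(12N)$. Write $\xi=x+\xi'+\xi''$, where the compound Poisson process $\xi''$ collects the jumps larger than $\eta$. Let $J$ be its first jump time.

For $t\le1$ the variable $\xi'_t$ has a density $p_t'\le Cp_t\le Ct^{-\kappa}$. The Chapman--Kolmogorov equation gives $p'_t(y)\le Ct^{-\kappa}\,\P(|\xi'_{t/2}|\ge|y|/2)$. All moments of $\xi_t'$ are bounded for $t\le1$, so
\[
\|p_t\|_*\le\|p'_t\|_*\le Ct^{-\kappa},\qquad t\le1.
\]

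We estimate the right side of \eqref{eq:early} for $s\le1$. The jump at $J$ is independent of $(J,\xi_{J-})$. So by \eqref{eq:key} the event $\{J\le T_{K_\eps}\}$ contributes at most
\[
\E^x[v_\eps(\xi_J);\,J\le s]\le C_K\,\|\pi\1_{\{|\cdot|>\eta\}}\|_*\,s.
\]
Now suppose that $T_{K_\eps}<J$, $t<T_{K_\eps}\le2t$ and $T_K=\infty$. On one of the intervals $[0,t/2]$, $[t/2,t]$, $[t,2t]$ the process $\xi'$ moves further than $2N\eta$ from its position at the left endpoint. Its jumps are at most $\eta$, so by \eqref{eq:tau} this event $\Gamma$ has probability at most $Ct^N$. Moreover the distance between $K$ and the range of $\xi$ on $[t,\infty)$ lies in $(0,\eps]$. Let $Z$ be the increment of $\xi'$ over one of the first two intervals, other than the interval defining $\Gamma$. By \eqref{eq:key}, the contribution to \eqref{eq:early} is at most $Ct^{N-\kappa}$. Summing over $t=2^{-j}s$, $j\ge1$, gives
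\[
0\le v_\eps(x)-P_s^Kv_\eps(x)\le C(s+s^{N-\kappa}),
\]
with $C$ independent of $\eps$ and $s$. By \eqref{eq:L1}, $P_s^Kv_\eps(x)\to P_s^Kv(x)<\infty$. Letting $s\searrow0$ shows that $v_\eps(x)\to v(x)<\infty$.
\end{proof}

\subsection{Conditioning and $h$-transform}

\begin{proof}[Proof of Theorem \ref{thm:cond}]
Under $\P^f$ the variable $\xi_t$ has density $\hat P_tf$, and $\|\hat P_tf\|_*\le\|f\|_*$. By the Markov property, \eqref{eq:L1} and $T_{K_\eps}\nearrow T_K$,
\begin{equation}\label{eq:cond}
\begin{split}
\eps^{-1}\P^f(\Lambda,t<T_{K_\eps},A_\eps)&=\E^f[\1_\Lambda v_\eps(\xi_t);\,t<T_{K_\eps}]\\
&\longrightarrow\E^f[\1_\Lambda v(\xi_t);\,t<T_K]
\end{split}
\end{equation}
uniformly in $\Lambda\in\cF_t$, for each $t\ge0$. Divide by $\eps^{-1}\P^f(A_\eps)\to\int fv\,\dd x$ and use \eqref{eq:h}. Under (B) the same argument applies to $\P^x$ for $t>0$, because $\|p_t\|_*<\infty$ and $v_\eps(x)\to v(x)$.
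\end{proof}

\subsection{Behaviour at the killing time}

\begin{proof}[Proof of Proposition \ref{prop:abs} and of harmonicity]
Let $0\le f\in C_c(D)$ and $\Q=\int f(x)v(x)\P_v^x\,\dd x$.

\smallskip
\emph{Step 1: the lifetime is finite.} Let $r$ be the diameter of $K_1\cup\supp f$. Apply \eqref{eq:cond}, and \eqref{eq:key} to the range after time $t$. By transience,
\[
\Q(t<\zeta)\le C_K\|f\|_*\,\P\Big(\inf_{s\ge t}|\xi_s|\le r\Big)\longrightarrow0\qquad\text{as }t\to\infty.
\]

\emph{Step 2: the left limit exists.} Let $\Gamma=\{\tau_j^\eta\le t\}$, and let $\tau$ be $\tau_j^\eta$ rounded up to a dyadic grid. On $\Gamma$ it takes finitely many values, so \eqref{eq:cond} and \eqref{eq:key} give
\[
\Q(\Gamma,\tau<\zeta)\le\limsup_{\eps\searrow0}\eps^{-1}\P^f(\Gamma\cap A_\eps)\le C_K\|f\|_*\,\P(\tau_j^\eta\le t).
\]
Refine the grid and then let $j\to\infty$. Together with Step 1 this shows that, $\Q$-almost surely, only finitely many $\tau_j^\eta$ precede $\zeta$. As $\eta$ is arbitrary, $\xi_{\zeta-}$ exists.

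\smallskip
\emph{Step 3: every $K_\delta$ is visited.} Let $t=Ns$ with $N$ an integer, and let $\eps\le\eta<\delta/4$ with $\eps<\dist(K,\supp f)$. Let $\tau$ be the first of the times $0,s,2s,\dots$ at which $\xi\in K_\delta$. We cover $A_\eps$ by the three events
\[
\{\tau\le t,\ \tau<T_{K_\eps}\},\qquad\{t<T_{K_\eps}\},\qquad\{T_{K_\eps}\le t\wedge\tau\}.
\]
By \eqref{eq:cond}, the first two contribute at most $\Q(T_{K_\delta}<\zeta)$ and $\Q(t<\zeta)$ to the limit of $\eps^{-1}\P^f(A_\eps)$.

On the third event there is $j<N$ with $\xi_{js}\notin K_\delta$ and $js<T_{K_\eps}\le(j+1)s$. Restart the process at $js$, where it has density $\hat P_{js}f$. The restarted process satisfies $\tau_1^\eta\le\tau_1^{\delta/2}\le T_{K_\eps}\le s$. Unless $\tau_2^\eta\le s$, it also satisfies $\dist(\xi_s,K)\le3\eta$. By the Markov property at $s$, \eqref{eq:key} and \eqref{eq:tau}, the third event contributes at most
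\[
N\,C_K\|f\|_*\big(m(3\eta)\,c_{\delta/2}\,s+(c_\eta s)^2\big).
\]
Therefore
\[
\int fv\,\dd x\le\Q(T_{K_\delta}<\zeta)+\Q(t<\zeta)+C_K\|f\|_*\,t\,\big(c_{\delta/2}\,m(3\eta)+c_\eta^2s\big).
\]
Let $s\to0$, then $\eta\to0$, then $t\to\infty$. The left side is the total mass of $\Q$, so $T_{K_\delta}<\zeta$ holds $\Q$-almost surely.

\smallskip
\emph{Step 4: conclusion.} Let $T=\lim_{\delta\searrow0}T_{K_\delta}$. Since $T=T_K$ under $\P^f$, formula \eqref{eq:h} gives $\Q(T\le t<\zeta)=0$ for all $t$. So $T=\zeta$ and $\xi_{\zeta-}\in\partial K$, $\Q$-almost surely. This proves the proposition for almost every $x$ with $0<v(x)<\infty$. It extends to every such $x$ by the Markov property at a time $t\searrow0$, because $\xi_t$ has a density and $\P_v^x(\zeta>0)=1$.

In particular, under $\P_v^x$ the process leaves each compact subset of $D$ before $\zeta$. By \eqref{eq:h} this is harmonicity at $x$. At points where $v(x)=0$, harmonicity follows from excessiveness.
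\end{proof}

\subsection{The first variation of capacity}
Capacity is a hitting probability for a suitable initial density. Given $r>0$, take a smooth probability density $\phi$ supported in $B$ and put $f_r=\phi*\hat\mu_{(r+1)B}$. Then $0\le f_r\in C_c(\R^d)$, and $f_r*U=\phi*\hat u_{(r+1)B}$ equals one on $rB$. Hence
\begin{equation}\label{eq:cap}
\Cp(F)=\int f_r*U\,\dd\mu_F=\P^{f_r}(T_F<\infty)=\E\Big[\int_{F-R}f_r\,\dd x\Big]
\end{equation}
for all compact $F\subseteq rB$. In particular capacity is monotone, subadditive, and continuous along decreasing sequences of compact sets.

\begin{proof}[Proof of Proposition \ref{prop:had}]
Take $r$ with $K_1\subseteq rB$ and define $S_K$ by
\begin{equation}\label{eq:S}
\int\varphi\,\dd S_K=\E\Big[\int_{\partial^*(K-R)}f_r\,\varphi(n)\,\dd\cH^{d-1}\Big].
\end{equation}
By \eqref{eq:cap} and Lemma \ref{lem:shell}(i),(ii), this measure is finite and \eqref{eq:had} holds if $0\in L\subseteq B$. Rescaling $\eps$ removes the restriction $L\subseteq B$. Comparing $L=B$ with $L=B+e$, $|e|=1$, and using translation invariance shows that $S_K$ is centred. Both sides of \eqref{eq:had} are then invariant under translations of $L$, so it holds for all $L$. Uniqueness follows because differences of support functions are dense in $C(\Sph)$.
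\end{proof}

For stable processes we can also differentiate along the perturbations $K[\eps\varphi]$. This rests on the following property of the paths.

\begin{lemma}\label{lem:flat}
Let $\xi$ be two-sided stable. Almost surely the flat points of $R$ form an $\cH^1$-null set.
\end{lemma}

\begin{proof}
Fix a unit vector $e$, and let $X=\xi\cdot e$ and $\overline X_t=\sup_{s\le t}X_s$. Then $X$ is strictly stable with jumps of both signs. Its ladder height process is a stable subordinator of index $\alpha\P(X_1>0)<1$, see \cite[Lemma VIII.1]{Be}. So the closed range of $\overline X$ is Lebesgue null.

Let $\tau=\inf\{t:|\xi_t|>1\}$ and $\delta\in(0,1)$. Put $s_1=0$,
\[
s_j'=\inf\{t>s_j:|\xi_t-\xi_{s_j}|>\delta\},\qquad
s_{j+1}=\inf\{t\ge s'_j:\overline X_t-X_t\le2\delta\},
\]
and $N=\#\{j:s_j<\tau\}$. We call $[s_j,s_j')$, $j\le N$, the \emph{children} of $[0,\tau)$. They cover all $t<\tau$ with $\overline X_t-X_t\le2\delta$.

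The number $p=\P(X_\tau>3)$ is positive, since $X$ has arbitrarily large positive jumps. By scaling and the strong Markov property, $\overline X_{s'_j}>\overline X_{s_j}+\delta$ with conditional probability at least $p$ given $\cF_{s_j}$. So the expected number of $j$ with $\overline X_{s_j}\in[i\delta,(i+1)\delta)$ is at most $1/p$ times the probability that $\overline X$ visits this interval. As $\overline X_{s_j}\le1$ for $j\le N$, the quantity $p\,\delta\,\E N$ is at most the expected length of the $\delta$-neighbourhood of $\overline X([0,\infty))\cap[0,2]$. This tends to zero with $\delta$. Fix $\delta=\delta(e)$ such that $\delta\,\E N<1$.

Call $t<\tau$ \emph{good} if $X_s-X_t\le\delta|\xi_s-\xi_t|$ for all $s\le t$. A good time satisfies $\overline X_t-X_t\le2\delta$, so it lies in a child. Repeat the construction in each child, using the process restarted at its left endpoint and with all lengths multiplied by $\delta$, and iterate. By induction the intervals of generation $k$ cover the good times. The image under $\xi$ of each lies in a ball of radius $\delta^k$. By the strong Markov property and scaling, their expected number is $(\E N)^k$. Since $(\delta\,\E N)^k\to0$, the image of the set of good times is almost surely $\cH^1$-null. The same holds for the process restarted at any rational time.

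Cover $\Sph$ by finitely many open balls with centres $e_i\in\Sph$ and radii $\delta(e_i)/2$. With countably many exceptions, a flat point of $R$ has the form $\xi_t$, where $t>0$ is a continuity time. Its direction lies in one of these balls. Then $t$ is good for the corresponding $e_i$ and for the process restarted at a rational time slightly before $t$.
\end{proof}

Combining \eqref{eq:cap}, \eqref{eq:S}, Lemma \ref{lem:flat} and Lemma \ref{lem:shell}(i),(iii), we obtain
\begin{equation}\label{eq:wulff}
\lim_{\eps\searrow0}\frac{\Cp(K[\eps\varphi])-\Cp(K)}\eps=\int\varphi\,\dd S_K
\end{equation}
for every two-sided stable process, every convex body $K$ and every continuous $\varphi:\Sph\to[0,1]$.

\subsection{The point of absorption}
Here $\xi$ is isotropic with generator $\Delta^{\alpha/2}$ and Green function $G(x,y)=c|x-y|^{\alpha-d}$. We write $w_F=1-u_F$, so that $w=w_K$. For a convex body $F$ we have $u_F=\int G(\cdot,y)\,\mu_F(\dd y)$ everywhere, and $\mu_F=\Delta^{\alpha/2}w_F$ as distributions. Started from $y$, the exit position from the open ball of radius $r$ about the origin has density
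\begin{equation}\label{eq:poisson}
c_{d,\alpha}\Big(\frac{r^2-|y|^2}{|x|^2-r^2}\Big)^{\alpha/2}|x-y|^{-d},\qquad|x|>r,
\end{equation}
see \cite{BGR}. The formula for a half-space is its limiting case.

We also use the boundary Harnack principle of \cite{Bo,BKK} in the following form. Let $V$ be bounded and open, and let $V'\subseteq V$ be compact. Let $g_1,g_2\ge0$ vanish on $K$ and be positive and finite on $D\cap V$, where each equals its mean at the exit time from $D\cap V$. Then $g_1/g_2$ has a finite positive limit at each point of $V\cap\partial K$. Moreover, its values on $D\cap V'$ are comparable up to a constant that does not depend on $g_1,g_2$.

\begin{proof}[Proof of Theorem \ref{thm:iso}]
(i) \emph{Step 1: the boundary derivative.} Let $z\in\partial K$ have a unique normal $n$, and put $H=\{x:(x-z)\cdot n\le0\}$. For compact $F\subseteq H$ and $y\cdot n>0$, the strong Markov property on entering $H$ gives
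\begin{equation}\label{eq:half}
\frac{w_F(z+\eps y)}{\eps^{\alpha/2}}=c_{d,\alpha}\,(y\cdot n)^{\alpha/2}\int_H\frac{w_F(x)\,\dd x}{|(x-z)\cdot n|^{\alpha/2}\,|z+\eps y-x|^d}.
\end{equation}
For $F=K$ and $y=n$ the right side increases as $\eps\searrow0$. So the limit exists, and
\[
b(z)=c_{d,\alpha}\int_H\frac{w(x)\,\dd x}{|(x-z)\cdot n|^{\alpha/2}\,|z-x|^d}\in(0,\infty].
\]
By Aleksandrov's theorem on second derivatives, almost every $z\in\partial K$ belongs to a ball contained in $K$. The probability of never hitting a ball from distance $\delta$ is $O(\delta^{\alpha/2})$, see \cite{BGR}. Hence $b<\infty$ almost everywhere. Fix $z$ with $b(z)<\infty$.

\smallskip
\emph{Step 2: a growth bound.} We claim that
\begin{equation}\label{eq:growth}
w(y)\le C\,b(z)\,|y-z|^{\alpha/2},\qquad y\in\R^d,
\end{equation}
with $C=C(d,\alpha)$. Let $r=|y-z|>0$ and $I=\int_{|x-z|>2r}w(x)|x-z|^{-d-\alpha}\,\dd x$. The open ball of radius $r$ about $z+rn$ lies in $D$. Apply \eqref{eq:poisson} in this ball at $z+\delta n$ and let $\delta\searrow0$. This gives $b(z)\ge c\,r^{\alpha/2}I$. On the other hand $u_K$ is excessive, so $w(y)$ is at most the mean of $w$ at the exit from any ball about $z$. Averaging \eqref{eq:poisson} over radii in $(2r,3r)$, as in \cite{Bo}, gives $w(y)\le Cr^\alpha I$. This proves \eqref{eq:growth}.

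\smallskip
\emph{Step 3: blow-up.} Let $L$ be compact and convex with $0\in L\subseteq B$, and put $\lambda_\eps=\eps^{-1}w\,\mu_{K+\eps L}$. This measure is carried by $(\partial K)_\eps$. By symmetry $\int u_K\,\dd\mu_{K+\eps L}=\int u_{K+\eps L}\,\dd\mu_K=\Cp(K)$, so
\begin{equation}\label{eq:mass}
\lambda_\eps(\R^d)=\eps^{-1}\big(\Cp(K+\eps L)-\Cp(K)\big).
\end{equation}
In the notation of Lemma \ref{lem:blow}, scaling gives $\lambda_\eps^z=g_\eps\,\Delta^{\alpha/2}\tilde g_\eps$, where
\[
g_\eps(y)=\eps^{-\alpha/2}w(z+\eps y),\qquad\tilde g_\eps(y)=\eps^{-\alpha/2}w_{K+\eps L}(z+\eps y).
\]
By \eqref{eq:growth}, $\tilde g_\eps(y)\le g_\eps(y)\le Cb(z)|y|^{\alpha/2}$. Testing $\Delta^{\alpha/2}\tilde g_\eps$ against a smooth cut-off therefore yields
\begin{equation}\label{eq:dom}
\lambda^z_\eps(2B)\le Cb(z)^2.
\end{equation}

For $y\cdot n>0$ and $x\in H$ we have $|z-x|\le(1+|y|/(y\cdot n))\,|z+\eps y-x|$, so dominated convergence applies in \eqref{eq:half}. For $y\cdot n<0$ we have $z+\eps y\in K$ for small $\eps$. Thus
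\[
g_\eps(y)\to b(z)(y\cdot n)_+^{\alpha/2}\qquad\text{locally uniformly off }n^\perp.
\]
Put $h=h_L(n)$ and choose $\ell\in L$ with $\ell\cdot n=h$. The sets $K+\eps(L-\ell)$ lie in $H$ and decrease to $K$, so their escape probabilities increase to $w$. The same argument, applied to these sets at $y-\ell$, gives $\tilde g_\eps(y)\to b(z)(y\cdot n-h)_+^{\alpha/2}$ almost everywhere. By \eqref{eq:growth} this convergence also holds in $L^1((1+|y|)^{-d-\alpha}\dd y)$. We now use the one-dimensional distributional identity
\[
\Delta^{\alpha/2}\,t_+^{\alpha/2}=\frac{\Gamma(1+\alpha/2)}{\Gamma(1-\alpha/2)}\,|t|^{-\alpha/2}\1_{\{t<0\}}.
\]
It shows that the positive measures $\Delta^{\alpha/2}\tilde g_\eps$ converge vaguely to an absolutely continuous limit. As the $g_\eps$ are locally uniformly bounded, $\lambda_\eps^z$ converges vaguely to $q_z(y\cdot n)\,\dd y$, where
\[
q_z(t)=b(z)^2\,\frac{\Gamma(1+\alpha/2)}{\Gamma(1-\alpha/2)}\,t^{\alpha/2}(h-t)^{-\alpha/2}\,\1_{\{0<t<h\}}.
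\]
The integral of $q_z$ is $\Gamma(1+\alpha/2)^2\,b(z)^2\,h_L(n)$.

Take $L=B$. The masses \eqref{eq:mass} are bounded by Proposition \ref{prop:had}, so the first part of Lemma \ref{lem:blow} shows that $\omega_K$ is finite. By \eqref{eq:dom} the second part now applies, and for every $L$ as above
\begin{equation}\label{eq:weak}
\lambda_\eps\longrightarrow h_L(n)\,\omega_K\qquad\text{weakly}.
\end{equation}
Comparing total masses with \eqref{eq:had} identifies $S_K$.

\smallskip
(ii) Take $L=B$. The strong Markov property at $T_K$ gives $u_{K_\eps}-u_K=\int G_D(\cdot,y)\,\mu_{K_\eps}(\dd y)$, that is,
\[
v_\eps(x)=\int\frac{G_D(x,y)}{w(y)}\,\lambda_\eps(\dd y).
\]
By the boundary Harnack principle the integrand extends continuously to $\partial K$, with positive values $k(x,\cdot)$. So \eqref{eq:weak} and Theorem \ref{thm:harm} give the formula for $v$.

Each $k(\cdot,z)$ is continuous by Harnack's inequality and satisfies $P^K_tk(\cdot,z)\le k(\cdot,z)$ by Fatou's lemma. Hence it is excessive, and so is $v^F=\int_Fk(\cdot,z)\,\omega_K(\dd z)$ for Borel $F\subseteq\partial K$. Let $F$ be closed with $\omega_K(F)>0$. Since $v=v^F+v^{\partial K\setminus F}$, we have $v(x)\P_v^x\ge v^F(x)\P^x_{v^F}$. In particular $\xi_{\zeta-}\in\partial K$ almost surely under $\P^x_{v^F}$.

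Near a compact set $F'\subseteq\partial K\setminus F$ the boundary Harnack principle gives $v^F\le Cw$. By \eqref{eq:h},
\[
\P^x_{v^F}(T_{F'_\eta}<\zeta)\le C\,m(\eta)/v^F(x)\longrightarrow0\qquad\text{as }\eta\searrow0.
\]
So $\xi_{\zeta-}\in F$ under $\P^x_{v^F}$, and $\P^x_v(\xi_{\zeta-}\in F)\ge v^F(x)/v(x)$. Both sides are probability measures in $F$, so they coincide.

It remains to show that $k(x,z)/G(x,0)\to1$ uniformly in $z$ as $|x|\to\infty$. Put $g_x=G_D(x,\cdot)/G(x,0)$. From
\[
G_D(x,y)=G(x,y)-\E^y[G(x,\xi_{T_K});\,T_K<\infty]
\]
we see that $g_x\to w$ pointwise. Let $V\supseteq K$ be an open ball, let $\tau$ be the exit time from $V\setminus K$, and fix $y_0\in V\setminus K$. For large $|x|$, both $g_x$ and $w$ equal their means at $\tau$. So $|g_x-w|(y)\le\E^y|g_x-w|(\xi_\tau)$, and by Scheff\'e's lemma the right side tends to zero for $y=y_0$. The boundary Harnack principle, applied to the right side and $w$, shows that $|g_x-w|/w\to0$ uniformly near $K$.
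\end{proof}

\subsection{The Minkowski problem}
Let $\xi$ be two-sided stable. For compact $F$ the strong Markov property gives $u_F(x)\le C\int_0^\infty\P(x+\xi_t\in F_1)\,\dd t$. The integrand is at most $\min(1,Ct^{-d/\alpha})$, so by dominated convergence
\begin{equation}\label{eq:decay}
u_F(x)\to0\qquad\text{as }|x|\to\infty.
\end{equation}
The next lemma prevents the extremal body from collapsing. It is needed because sets in a hyperplane can have positive capacity when $\alpha>1$.

\begin{lemma}\label{lem:thick}
Let $K$ be compact and convex with empty interior and $\Cp(K)>0$. Then
\[
\limsup_{\eps\searrow0}\frac{\Cp(K_\eps)-\Cp(K)}\eps=\infty.
\]
\end{lemma}

\begin{proof}
We may assume $K\subseteq e^\perp$ for a unit vector $e$. Let $f=f_r$ with $K_1\subseteq rB$, and let $X=\xi\cdot e$. The boundary of $K$ relative to $e^\perp$ can be covered by $O(\eps^{2-d})$ balls of radius $\eps$. Its capacity is therefore $O(\eps^{2-\alpha})$, hence zero. Under $\P^f$ each $\xi_t$ has a density, so by the compensation formula no jump lands in $e^\perp$. Thus, on a set of $\P^f$-measure $\Cp(K)>0$, we have $0<T_K<\infty$, the path is continuous at $T_K$, and $\xi_{T_K}$ lies in the interior of $K$ relative to $e^\perp$. Before $T_K$, such a path visits infinitely many of the sets
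\[
Z_j=\{x+te:x\in K,\ 2^{-j-1}\le|t|\le2^{-j}\}.
\]
By the Borel--Cantelli lemma,
\begin{equation}\label{eq:BC}
\sum_j\P^f(T_{Z_j}<T_K)=\infty.
\end{equation}

By \eqref{eq:decay} there is $M>1$ with $u_K\le1/2$ on $\{|x\cdot e|\ge M\}$. Start $X$ at $y\in(0,1]$, let $\tau$ be its exit time from $(0,M)$, and let $a(y)$ be the probability that it exits upwards. The compensation formula gives $a(y)\ge\Pi(\{x\cdot e>M\})\,\E\tau$. So the probability that $X$ stays positive up to time one is at most $a(y)+\E\tau\le Ca(y)$. By \cite[Proposition VIII.2]{Be} that probability is at least $cy^\gamma$, where
\[
\gamma=\alpha\max\big\{\P(\xi_1\cdot e>0),\,\P(\xi_1\cdot e<0)\big\}.
\]
Here $\gamma<1$, because $X$ has jumps of both signs. Hence $a(y)\ge cy^\gamma$, and the same holds for $-X$. It follows that $1-u_K\ge c2^{-j\gamma}$ on $Z_j$. By \eqref{eq:cap} and the strong Markov property,
\[
\Cp(K_{2^{-j}})-\Cp(K)=\P^f(A_{2^{-j}})\ge c\,2^{-j\gamma}\,\P^f(T_{Z_j}<T_K).
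\]
If the left side were $O(2^{-j})$, the series in \eqref{eq:BC} would converge.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mink}]
Homogeneity of capacity and \eqref{eq:had} give, for every convex body,
\begin{equation}\label{eq:euler}
S_{rK}=r^{d-\alpha-1}S_K,\qquad\int h_K\,\dd S_K=(d-\alpha)\Cp(K).
\end{equation}

\emph{(a) implies (b).} We know that $S_K$ is centred. Next we note that $f_r>0$ on $rB$. Indeed, $\chi=f_r*U$ is at most one, equals one on $rB$, and vanishes at infinity by \eqref{eq:decay} for $-\xi$. So for $x\in rB$ and large $M$,
\[
f_r(x)=\lim_{t\searrow0}\frac{\chi(x)-\E\chi(x-\xi_t)}t\ge\frac12\,\Pi(\{|y|>M\})>0.
\]
Suppose that $S_K$ is carried by $e^\perp$, and put $d_\eps=u_{K+\eps[-e,e]}-u_K\ge0$. By \eqref{eq:had} and \eqref{eq:cap}, $\int f_rd_\eps\,\dd x=o(\eps)$ for all large $r$. Thus $d_\eps/\eps\to0$ in $L^1_{\mathrm{loc}}$. Since
\[
|u_K(x+\eps e)-u_K(x)|\le d_\eps(x)+d_\eps(x+\eps e),
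\]
the distributional derivative of $u_K$ in direction $e$ vanishes. This contradicts \eqref{eq:decay}, because $u_K=1$ on $K$.

\smallskip
\emph{(b) implies (a).} The functional $\Phi(L)=\int h_L\,\dd\nu$ is translation invariant. By (b) we have $\int(x\cdot e)_+\,\nu(\dd e)\ge c|x|$. So the compact convex sets $L$ with $0\in L$ and $\Phi(L)\le1$ form a compact family in the Hausdorff metric. Capacity is upper semicontinuous on this family and attains a positive maximum at some $K$. By homogeneity $\Phi(K)=1$ and
\begin{equation}\label{eq:max}
\Cp(L)\le\Cp(K)\,\Phi(L)^{d-\alpha}\qquad\text{for every convex body }L.
\end{equation}
Taking $L=K_\eps$ gives $\Cp(K_\eps)-\Cp(K)=O(\eps)$. By Lemma \ref{lem:thick}, $K$ has an interior point, which we take as the origin.

Let $\varphi:\Sph\to[0,1]$ be continuous. Then $\Phi(K[\eps\varphi])\le1+\eps\int\varphi\,\dd\nu$, so \eqref{eq:max} and \eqref{eq:wulff} give
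\[
\int\varphi\,\dd S_K\le(d-\alpha)\Cp(K)\int\varphi\,\dd\nu.
\]
Thus $(d-\alpha)\Cp(K)\,\nu-S_K$ is a non-negative measure. By \eqref{eq:euler} the strictly positive function $h_K$ has integral zero against it. Hence $S_K=(d-\alpha)\Cp(K)\,\nu$. If $(d,\alpha)\ne(2,1)$, then $d-\alpha-1\ne0$, and by \eqref{eq:euler} a dilation makes the constant equal to one.

\smallskip
\emph{Uniqueness.} Let $\xi$ be isotropic and $\alpha\le1$. For convex bodies $K$ and $L$ the function
\[
g(t)=\Cp\big((1-t)K+tL\big)^{1/(d-\alpha)},\qquad t\in[0,1],
\]
is concave, and it is affine only if $K$ and $L$ are homothetic. For $\alpha<1$ this is the main result of \cite{CL}. For $\alpha=1$, $\Cp(K)$ is a constant multiple of the Newtonian capacity of $K\times\{0\}$ in $\R^{d+1}$. The statement then follows from \cite[Theorem A]{AGHLV}, which covers all compact convex sets of positive capacity.

Suppose that $S_K$ and $S_L$ are both multiples of $\nu$. After dilating, and exchanging the bodies if necessary, we have $\Cp(K)=\Cp(L)=1$ and $S_K=aS_L$ with $a\le1$. Then $g(0)=g(1)=1$, and by \eqref{eq:had} and \eqref{eq:euler},
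\[
g'(0+)=-1+\frac1{d-\alpha}\int h_L\,\dd S_K=a-1\le0.
\]
A concave function with these properties is constant. So $K$ and $L$ are homothetic.
\end{proof}

\end{document}
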